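\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Comparing the numbers of zeros of $\zeta(s)$ and $\zeta^{(k)}(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(T)$ and $N_k(T)$ count the zeros of $\zeta(s)$ and $\zeta^{(k)}(s)$ up to height $T$. We show that the Riemann hypothesis implies
$$
\Big|N_k(T)-N(T)+\frac{T\log 2}{2\pi}\Big|\le\Big(\frac1{2\sqrt2\,\pi}+o(1)\Big)\sqrt{\log T\log\log T}
$$
for every fixed $k$. The previous bound was $O_k(\log T/\log\log T)$. On the same hypothesis, the conjecture of Farmer, Gonek and Hughes on the error term of $N(T)$ is equivalent to the same statement, with the same constant, for $N_k(T)$. We also obtain an unconditional comparison for Selberg zeta functions.
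\end{abstract}

\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the zeros of the Riemann zeta function and $\rho_k=\beta_k+i\gamma_k$ for those of its $k$-th derivative. Counting with multiplicity, define $E_0(T)$, and $E_k(T)$ for $k\ge1$, by
\begin{align*}
N(T)&:=\sum_{0<\gamma\le T,\ \beta>0}1=\frac T{2\pi}\log\frac T{2\pi e}+E_0(T),\\
N_k(T)&:=\sum_{0<\gamma_k\le T,\ \beta_k>0}1=\frac T{2\pi}\log\frac T{4\pi e}+E_k(T).
\end{align*}
Classically $E_0(T)\ll\log T$. On the Riemann hypothesis (RH), J.~E.~Littlewood~\cite{Lit} saved a factor $\log\log T$, and E.~Carneiro, V.~Chandee and M.~B.~Milinovich~\cite{CCM} obtained
\begin{equation}\label{ccm}
|E_0(T)|\le\Big(\frac14+o(1)\Big)\frac{\log T}{\log\log T}.
\end{equation}

For the derivatives, the unconditional bound $E_k(T)\ll_k\log T$ is due to B.~C.~Berndt~\cite{Ber}. On RH, a factor $\sqrt{\log\log T}$ was saved by H.~Akatsuka~\cite{Aka} for $k=1$ and by A.~I.~Suriajaya~\cite{Sur} for all $k$. Then F.~Ge~\cite{Ge} for $k=1$, and Ge and Suriajaya~\cite{GS} in general, reached
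\begin{equation}\label{gs}
E_k(T)\ll_k\frac{\log T}{\log\log T}.
\end{equation}
We show that the error term in~\eqref{gs} is $E_0(T)$ itself, up to a quantity of about the square root of this size.

\begin{thm}\label{thm main}
Assume RH and fix $k\ge1$. As $T\to\infty$,
$$
\Big|N_k(T)-\frac T{2\pi}\log\frac T{4\pi e}-E_0(T)\Big|\le\Big(\frac1{2\sqrt2\,\pi}+o(1)\Big)\sqrt{\log T\log\log T}.
$$
In particular, \eqref{ccm} holds with $E_k$ in place of $E_0$.
\end{thm}

Thus reducing the order of~\eqref{gs}, or the constant $1/4$, for a single $k$ is equivalent to doing so for $\zeta(s)$.

The true size of $E_0$ is believed to be much smaller than~\eqref{ccm}. D.~W.~Farmer, S.~M.~Gonek and C.~P.~Hughes~\cite{FGH} conjectured that
\begin{equation}\label{fgh}
\limsup_{T\to\infty}\frac{E_0(T)}{\sqrt{\log T\log\log T}}=\frac1{\pi\sqrt2}.
\end{equation}
Building on work of A.~Bondarenko and K.~Seip~\cite{BS}, A.~Chirre and K.~Mahatab~\cite[Theorem 1]{CM} proved on RH that, for each sign and all large $T$,
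\begin{equation}\label{cm}
\sup_{\sqrt T\le t\le T}\pm E_0(t)\gg\sqrt{\frac{\log T\log\log\log T}{\log\log T}}.
\end{equation}
Ge~\cite{Ge} expected that any bound $E_0(T)\ll\Phi(T)$ should carry over to $E_1(T)$. What is proved in~\cite{Ge,GS} is $E_k(T)\ll_k\max\{\Phi(2T),\sqrt{\log T}\log\log T\}$, which does not reach the order in~\eqref{fgh}. Our second theorem reaches it, loses no constant, and has a converse.

\begin{thm}\label{thm transfer}
Assume RH. Fix $k\ge1$, a sign $\pm$, and a positive increasing function $\Phi$ on $[2,\infty)$.
\begin{enumerate}
\item[(i)] If $\pm E_0(T)\le\Phi(T)$ for large $T$, then
$$
\pm E_k(T)\le(1+o(1))\max\Big\{\Phi(2T),\ \frac1{4\pi}\sqrt{\log T\log\log T}\Big\}.
$$
\item[(ii)] If $\pm E_k(T)\le\Phi(T)$ for large $T$ and $\Phi(2T)\ll\Phi(T)$, then $\pm E_0(T)\le(1+o(1))\Phi(T)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Assume RH and fix $k\ge1$. Then
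$$
E_k(T)=\Omega_\pm\bigg(\sqrt{\frac{\log T\log\log\log T}{\log\log T}}\bigg).
$$
Moreover, \eqref{fgh} holds if and only if it holds with $E_k$ in place of $E_0$.
\end{cor}

Theorem~\ref{thm transfer} confirms Ge's expectation, for all $k$, when $\Phi(2T)\ll\Phi(T)$ and $\Phi(T)\gg\sqrt{\log T\log\log T}$. We do not prove it for smaller $\Phi$, although~\eqref{fgh} predicts that $E_0$ has no majorant of smaller order. Nor do we claim that the bound in Theorem~\ref{thm main} is attained.

Both theorems come from the following one. Its second part says that $E_k$ is especially close to $E_0$ where $E_0$ is large.

\begin{thm}\label{thm general}
Assume RH and fix $k\ge1$. Let $T$ be large and $(\log T)^{1/3}\le V\le\log T$. Suppose that one of the functions $E_0$, $-E_0$ is at most $V$ throughout $[T/2,2T]$. Then, uniformly in $V$,
\begin{align}
|E_k(T)-E_0(T)|&\le\Big(\frac1{2\sqrt2\,\pi}+o(1)\Big)\sqrt{\log T\log V},\label{gen a}\\
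E_k(T)-E_0(T)&\ll_k\sqrt{\frac{\log T}{\log\log T}}\ \log\Big(2+\frac V{1+|E_0(T)|}\Big).\label{gen b}
\end{align}
\end{thm}

As in~\cite{Ge,GS}, we estimate a sum of angles at the zeros of $\zeta^{(k)}$. Those papers count the zeros in boxes, which brings in the size of $E_0$. We use Cauchy's inequality instead. One factor is a sum of $\beta_k-1/2$ over nearby zeros. The other is a Poisson sum, which we control at heights chosen by an interlacing argument. Section~\ref{sec other} applies the same idea to Selberg zeta functions.

\section{Lemmas}

In Sections 2--4 we assume RH and fix $k\ge1$. Implied constants may depend on $k$, and $T$ is large. An \emph{ordinate} means an ordinate of a zero of $\zeta$. Put
\begin{gather*}
L=\log T,\qquad \ell=\log L,\qquad X=L^{-4/5},\qquad r_0=L^{-11/20},\qquad r=L^{-9/20},\qquad h=L^{-2/5},\\
D(T)=E_k(T)-E_0(T)=N_k(T)-N(T)+\frac{T\log2}{2\pi}.
\end{gather*}
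We use the local variable $z=x+iy$, where $s=\sigma+it=1/2+iT+z$, and write $f_j(z)=\zeta^{(j)}(s)/\zeta(s)$. Fix $A\ge2$ such that
\begin{equation}\label{right}
|(-\log2)^{-k}2^sf_k(z)-1|\le1/2\qquad(\sigma\ge A).
\end{equation}
Let $z_n=x_n+iy_n$ run over the points $\rho_k-1/2-iT$ with $\beta_k>1/2$, so that $0<x_n<A$.

By~\cite[Theorem 9.6(A)]{Tit} and the functional equation, $f_1\ll L/|x|$ when $x$ is bounded and $t\asymp T$. Since $f_{j+1}=f_j'+f_1f_j$, Cauchy's estimate gives
\begin{equation}\label{trivial}
f_j(z)\ll(L/|x|)^j\qquad(j\le k,\ 0<|x|\le4A,\ |y|\le T/2).
\end{equation}

Our starting point is a formula from~\cite{GS}, whose proof we recall.

\begin{lem}\label{lem had}
Let $0\le j\le k$. If $|\sigma|\le5A$, $t$ is large and $\zeta^{(j)}(s)\ne0$, then
$$
\Re\frac{\zeta^{(j+1)}}{\zeta^{(j)}}(s)=\sum_{\beta_j\ge1/2}\frac{\sigma-\beta_j}{|s-\rho_j|^2}-\frac12\log t+O(1).
$$
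\end{lem}

\begin{proof}
On RH, $\zeta^{(j)}$ has only finitely many non-real zeros with $\sigma<1/2$ \cite[Corollary of Theorem 7]{LM}. With finitely many exceptions, its real zeros lie one in each interval $(-2n-1,-2n+1)$ \cite{Spi}. Take the logarithmic derivative of the Hadamard product of $(s-1)^{j+1}\zeta^{(j)}(s)$. The real zeros contribute
$\sum_{n\ge1}\big(\frac1{s+2n}-\frac1{2n}\big)+O(1)=-\frac12\log t+O(1)$,
and $\sum\Re(1/\rho_j)$ over the remaining zeros converges.
\end{proof}

By induction on $j$, each quotient in Lemma~\ref{lem had} has real part less than $-1$ if $-5A\le\sigma\le1/2$, $t$ is large and $\zeta(s)\ne0$. Hence, on this set,
\begin{equation}\label{left}
|f_k|\ge1,\quad\text{and $\arg f_k$ changes by at most $k\pi$ along any path.}
\end{equation}

Next we introduce the potential
\begin{equation}\label{U}
U(z)=\sum_n\log\Big|\frac{z+\bar z_n}{z-z_n}\Big|\ \ge\ \sum_n\frac{2xx_n}{|z+\bar z_n|^2}\qquad(x>0).
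\end{equation}
The inequality holds because $|z-z_n|^2=|z+\bar z_n|^2-4xx_n$.

\begin{lem}\label{lem pot}
For $0<x\le4A$ and $|y|\le T/2$ we have
\begin{equation}\label{pot}
|f_k(z)|\asymp|f_k(-\bar z)|e^{-U(z)}\ll(L/x)^ke^{-U(z)}.
\end{equation}
Moreover,
\begin{equation}\label{mass}
\sum_n\frac{x_n}{1+y_n^2}\ll\ell.
\end{equation}
\end{lem}

\begin{proof}
Integrate the cases $j=k$ and $j=0$ of Lemma~\ref{lem had} from $-\bar z$ to $z$ and subtract. This gives $\log|f_k(z)/f_k(-\bar z)|=-U(z)+O(1)$ if the segment contains no zero of $\zeta\zeta^{(k)}$. Continuity and~\eqref{trivial} give~\eqref{pot}. By~\eqref{right} and~\eqref{pot} we have $U(2A)\ll\ell$, and~\eqref{mass} follows from~\eqref{U}.
\end{proof}

\begin{lem}\label{lem angle}
We have
$$|D(T)|\le\frac12\sum_{|y_n|\le1}\frac{x_n}{|z_n|}+O(\ell).$$
\end{lem}

\begin{proof}
Since $D$ is right continuous, we may assume that $\zeta\zeta^{(k)}$ has no zero at height $T$. Apply the argument principle to $\zeta^{(k)}/\zeta$ on $1/4\le\sigma\le1/2+2A$, $t_0\le t\le T$, with a suitable fixed $t_0$. By~\eqref{right} and~\eqref{left}, $2\pi D(T)$ equals, up to $O(1)$, the change of $\arg f_k(z)$ as $z$ goes from $2A$ to $0$.

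Consider the meromorphic function
$$
B_1(z)=\frac{f_k(z)}{\overline{f_k(-\bar z)}}\prod_{|y_n|\le1}\frac{z+\bar z_n}{z-z_n}.
$$
For $0<x\le4A$ and $|y|\le1/2$, a term of $U$ with $|y_n|>1$ is at most $2xx_n/|z-z_n|^2\ll x_n/(1+y_n^2)$. So Lemma~\ref{lem pot} gives $\log|B_1|\ll\ell$ there. As $|B_1(-\bar z)|=1/|B_1(z)|$, this bound holds for $|x|\le4A$, $|y|\le1/2$. Hence $B_1$ has no zeros or poles in this rectangle, and $B_1'/B_1\ll\ell$ on $[0,2A]$.

The argument of $f_k(-\bar z)$ changes by $O(1)$ on $[0,2A]$, by~\eqref{left}. The argument of $(z-z_n)/(z+\bar z_n)$ changes by $-2\arctan(x_n/y_n)$ from $+\infty$ to $0$, and by $O(x_n)$ from $+\infty$ to $2A$. Therefore
$$
D(T)=-\frac1\pi\sum_{|y_n|\le1}\arctan\frac{x_n}{y_n}+O(\ell).
$$
Finally, $|\arctan(x_n/y_n)|=\arcsin(x_n/|z_n|)\le\pi x_n/(2|z_n|)$.
\end{proof}

To handle the zeros closest to $1/2+iT$, we need points at which the continuous function
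$$
F(t)=\sum_{\beta_k>1/2}\frac{\beta_k-1/2}{|1/2+it-\rho_k|^2}
$$
is $O(L)$. For $k=1$ the ordinates are such points, a fact that goes back to K.~Soundararajan~\cite{Sou} and Y.~Zhang~\cite{Zha}. The next lemma is a substitute for all $k$.

\begin{lem}\label{lem good}
Let $I\subset[T-1,T+1]$ be a closed interval which has length $1/L$ or contains at least $k$ distinct ordinates. Then $F(t)\ll L$ for some $t\in I$.
\end{lem}

\begin{proof}
If $I$ contains fewer than $k$ distinct ordinates, we argue as in~\cite{Zha,GS}. Between ordinates, Lemma~\ref{lem had} gives $F(t)=-\frac d{dt}\arg(\zeta^{(k)}/\zeta)(1/2+it)+O(1)$. So $\int_IF\ll1$ by~\eqref{left}, which suffices since $|I|=1/L$. From now on $I$ contains $k$ distinct ordinates.

Let $\mathcal P$ be the class of locally uniform limits of polynomials with no zeros in $\Im t>0$. If $W\in\mathcal P$, then $\Im(W'/W)\le0$ wherever $\Im t\ge0$ and $W(t)\neq0$. Applying this to polynomials shows that $\mathcal P$ is preserved by $\partial-c$ whenever $\Im c\ge0$, where $\partial=d/dt$. Let $\xi=H\zeta$ with $H(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)$, and put
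$$
Y(t)=e^{\pi t/4}\xi(1/2+it),\qquad a=\tfrac12\log(T/2\pi),\qquad W_j=(\partial-ia)^jY,\qquad\phi=-\Im(W_k'/W_k).
$$
The function $Y$ is real on the real axis, and $Y\in\mathcal P$ by RH and the Hadamard product. Hence every $W_j$ is in $\mathcal P$.

We claim that, for $t\in I$ not an ordinate,
\begin{equation}\label{Fphi}
F(t)=\phi(t)+O(1+\phi(t)/T).
\end{equation}
At such $t$ we find inductively that $W_j\ne0$ and $\Im(W_{j+1}/W_j)\le-a$. Thus $R_j=W_j/W_k$ satisfies $|R_j|\le a^{j-k}$ for $j\le k$. Write $R=R_{k-1}$. For $|c|\le1$ the function $W_k(1+cR)=(\partial-ia+c)W_{k-1}$ lies in $\mathcal P$, so
$$\Im\frac{cR'}{1+cR}\le\phi.$$
The numbers $c/(1+cR)$ cover the disc of radius $1/2$ about $0$, so $|R'|\le2\phi$. For $j<k$ it follows that
$$
R_j'=R_{j+1}-R_j\frac{W_{k+1}}{W_k}=R_{j+1}-\frac{W_j}{W_{k-1}}(1-R')\ll1+\phi.
$$
Now write $\zeta(1/2+it)=Y(t)e^{-iat}\eta(t)$. By Stirling's formula, $\eta'/\eta\ll1/T$ in the disc $|t-T|\le2$. Leibniz's rule gives
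$$
i^k\zeta^{(k)}(1/2+it)=e^{-iat}\eta\,W_k\Big(1+\sum_{j<k}\binom kj\frac{\eta^{(k-j)}}\eta R_j\Big).
$$
The sum is $O(1/T)$ and its derivative is $O((1+\phi)/T)$. Taking imaginary parts of logarithmic derivatives and using Lemma~\ref{lem had}, we obtain~\eqref{Fphi}.

It remains to find points where $\phi$ is small. Write $(w+ia)^k=p(w)+iq(w)$ with real polynomials $p,q$. For $w=a\cot\theta$ we have $p/q=\cot k\theta$. So $p/q$ is odd and increases between its poles $b_j=a\cot(\pi j/k)$, $1\le j<k$. Consequently
$$
q(w)=ka\prod_{j=1}^{k-1}(w-b_j),\qquad\frac{p(w)}{q(w)}=\frac w{ka}-\sum_{j=1}^{k-1}\frac{c_j}{w-b_j}\quad\text{with }c_j>0.
$$
Let $P=p(\partial)Y$, $Q=q(\partial)Y$ and $Q_j=q_j(\partial)Y$, where $q_j(w)=q(w)/(w-b_j)$. Then $W_k=P-iQ$, the functions $Q,Q_j$ lie in $\mathcal P$, and
\begin{equation}\label{PQ}
\frac PQ=\frac1{ka}\frac{Q'}Q-\sum_{j=1}^{k-1}c_j\frac{Q_j}Q.
\end{equation}
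By Rolle's theorem, $(\partial-b_j)W$ has a zero between any two real zeros of a real function $W$. Hence $Q$ has a zero $t^*\in I$. Also $Q\not\equiv0$, since $\partial-b_j$ annihilates only multiples of $e^{b_jt}$.

In the upper half-plane $Q/Q_j=Q_j'/Q_j-b_j$ has nonpositive imaginary part, and hence so does $-Q_j/Q$. The latter therefore has at worst a simple pole at $t^*$, with nonnegative residue. By~\eqref{PQ}, $P/Q$ has a simple pole at $t^*$ with residue $\kappa\ge1/(ka)$. So, as $t\to t^*$,
$$
\phi=\frac{(Q/P)'}{1+(Q/P)^2}\longrightarrow\frac1\kappa\le ka.
$$
By~\eqref{Fphi} and continuity, $F(t^*)\le ka+O(1)$.
\end{proof}

The following lemma converts bounds for $f_k$ into bounds for $f_1$.

\begin{lem}\label{lem normal}
If $Z$ is holomorphic and zero-free in $|z-z_0|<d$, and $|Z^{(k)}/Z|\le M^k$ there, then $Z'(z_0)/Z(z_0)\ll M+1/d$.
\end{lem}

\begin{proof}
Rescaling by $\min(d,1/M)$, we may take $z_0=0$ and $d=M=1$. Normalize so that $\max_{j<k}|Z^{(j)}(0)|=1$. By Gronwall's inequality along radii, these functions are uniformly bounded in the disc. No locally uniform limit of them vanishes identically, so every limit is zero-free by Hurwitz's theorem. By compactness $|Z(0)|\gg1$, while $Z'(0)\ll1$.
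\end{proof}

\begin{lem}\label{lem poisson}
We have $F^*:=\sum_{|z_n|\ge r_0}x_n/|z_n|^2\le(1/2+o(1))L$.
\end{lem}

\begin{proof}
We may suppose that $F^*\ge L/2$. Since $X=o(r_0)$, \eqref{U} gives $U(z)\gg XL=L^{1/5}$ for $|z|\le3X$, $x\ge X/2$. So $|f_k|\le1$ there by~\eqref{pot}, and Lemma~\ref{lem normal} gives $f_1(u)\ll1/X$ for $X\le u\le2X$. For these $u$, Lemma~\ref{lem had} gives
\begin{align*}
\Re f_1(-u)&=-\Re f_1(u)-L+O(1)=-L+o(L),\\
\Re(f_{k+1}/f_k)(-u)&\le-(1-o(1))F^*-L/2+O(1).
\end{align*}
Subtracting, we get $\Re(f_k'/f_k)(-u)\le L/2-(1-o(1))F^*+o(L)$. But $\log|f_k(-u)|\ll\ell$ by~\eqref{trivial} and~\eqref{left}, so the left side has mean value $O(\ell/X)=o(L)$ on $[X,2X]$. The lemma follows.
\end{proof}

We can now bound $D(T)$ in terms of
$$\mu=\sum_{|z_n|\le r}x_n.$$

\begin{lem}\label{lem reduce}
We have $|D(T)|\le(1+o(1))\sqrt{\mu L/8}+O(L^{9/20}\ell)$.
\end{lem}

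\begin{proof}
Apply Lemma~\ref{lem good} to $[T,T']$, where $T'$ is the smaller of $T+1/L$ and the $k$-th distinct ordinate above $T$. Do the same below $T$. We obtain $T_-\le T\le T_+$, both within $1/L$ of $T$, such that $F(T_\pm)\ll L$ and $[T_-,T_+]$ contains at most $2k+1$ distinct ordinates. The function $D$ increases except for downward jumps of size at most $k$ at ordinates. Hence
$$D(T_-)-O(1)\le D(T)\le D(T_+)+O(1).$$
By Lemma~\ref{lem angle} at height $T_\pm=T+\tau$, it suffices to bound $\frac12\sum_{|y_n|\le2}x_n/|z_n-i\tau|$.

The terms with $|z_n|<r_0$ contribute at most $r_0F(T+\tau)\ll L^{9/20}$. Those with $|z_n|>r$ contribute $O(\ell/r)$ by~\eqref{mass}. For the rest $|z_n-i\tau|\sim|z_n|$, so by Cauchy's inequality they contribute at most $(\frac12+o(1))\sqrt{\mu F^*}$. Now use Lemma~\ref{lem poisson}.
\end{proof}

Since $\mu\ll\ell$ by~\eqref{mass}, this already gives $D(T)\ll\sqrt{L\ell}$. Our finer estimates for $\mu$ rest on one more lemma. Its proof uses a convolution in the manner of A.~Selberg and K.-M.~Tsang (see~\cite{Tsa}).

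\begin{lem}\label{lem growth}
Let $V$ be as in Theorem~\ref{thm general} and fix $w\in(1/2,1]$. For $0<x\le w$ and $|y|\le T/20$,
$$f_1(z)\ll_w\ell\,V^{1-x/w}\big(1+(\ell x)^{-3}\big).$$
\end{lem}

\begin{proof}
Let $g(z)=\log\zeta(s)$, and suppose that $\pm E_0\le V$. In the rectangle $0<x<2$, $|y|<T/2$, the function $\Im g$ is harmonic and $O(L)$ \cite[Theorem 9.6(B)]{Tit}. It is bounded on the right side, and equals $\pi E_0(T+y)+O(1)$ on the left side, apart from finitely many points. Seen from $|y|\le T/4$, the horizontal sides have harmonic measure exponentially small in $T$. So $v=4V\mp\Im g$ is positive for $|y|\le T/4$, and Harnack's inequality gives
\begin{equation}\label{harnack}
|f_1|=|\nabla v|\le2v/x\qquad(0<x\le1,\ |y|\le T/5).
\end{equation}

Put $\delta=1/\ell$, $\kappa=\frac12\log V$ and $K(u)=\sin^2(\kappa u)/(\kappa u^2)$. For $|y|\le T/10$, moving the path to $\Im u=\delta-1$, where $g\ll1$ and $K\ll V/(1+|u|^2)$, shows that
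$$\int_{-T/10}^{T/10}g(\delta+iy+iu)K(u)\,du\ll V.$$
Here the two connecting segments contribute $O(L\ell V/T^2)$. As $\int_{\mathbb R}K=\pi$, the same bound holds with $v$ in place of $g$. For $|u|\le\delta$ we have $K(u)\gg\ell$, and $v(\delta+iy+iu)\gg v(\delta+iy)$ by~\eqref{harnack}. By positivity, $v(\delta+iy)\ll V$.

For $x\le\delta$, integrating~\eqref{harnack} gives $v\ll V(\delta/x)^2$, and so $f_1\ll\ell V(\ell x)^{-3}$. This is the assertion in that range, because $V^\delta\ll1$. For $x\ge\delta$ and $|y_0|\le T/20$, note that $f_1(z)V^{z/w-1}e^{(z-iy_0)^2}\ll_w\ell$ on the boundary of the rectangle $\delta\le x\le w$, $|y|\le T/10$. The maximum principle gives the assertion at $y=y_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm general}}

By Lemma~\ref{lem reduce}, the estimates~\eqref{gen a} and~\eqref{gen b} follow respectively from
\begin{align}
\mu&\le(\pi^{-2}+o(1))\log V,\label{mu a}\\
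\sqrt{\mu\ell}&\ll\log\Big(2+\frac V{1+|E_0(T)|}\Big).\label{mu b}
\end{align}
Put $\lambda=2\mu/(1+r/h)^2\sim2\mu$, and let $\mathcal C$ be the arc $|z|=h$, $x\ge1/L$. By~\eqref{U},
\begin{equation}\label{Umu}
U(z)\ge2\mu x/(|z|+r)^2\qquad(x>0),
\end{equation}
and so~\eqref{pot} gives
\begin{equation}\label{arc}
f_k(z)\ll L^{2k}e^{-\lambda\Re(1/z)}\qquad(z\in\mathcal C).
\end{equation}
In both proofs we propagate this bound by the maximum principle.

\begin{proof}[Proof of~\eqref{mu a}]
We may assume that $\mu\ge1$. To obtain a constant independent of $k$, we first replace $f_k$ by an expression linear in $f_1$. Let $Z(z)=c\,\zeta(s)$, and let $P$ be the Taylor polynomial of $Z$ at $z=h$ of degree at most $k-1$. Choose the constant $c$ so that the largest coefficient of $P$, written in powers of $z$, has modulus $1$. We claim that
\begin{equation}\label{Psi small}
\Psi:=Pf_1-P'\ll L^{5k}e^{-\lambda\Re(1/z)}\qquad(z\in\mathcal C).
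\end{equation}

Let $\varepsilon(z)=L^{3k}e^{-\lambda\Re(1/z)}$. Where $\varepsilon>1$, the claim follows from~\eqref{trivial}. The set where $\varepsilon\le1$ is a subarc about $h$. On it $|f_k|\le\varepsilon$, and $\varepsilon$ increases away from $h$. Gronwall's inequality, applied to $Z^{(k)}=f_kZ$, gives $Z\ll1$ on this subarc. Integrating from $h$, we get
$$(Z-P)^{(j)}\ll h^{k-j}\varepsilon\qquad(0\le j\le k).$$
Since $\max_{j<k}|P^{(j)}(z)|\gg1$, it follows that $\max_{j<k}|Z^{(j)}(z)|\gg1$. By~\eqref{trivial}, $|Z|\gg L^{-2k}$. Now~\eqref{Psi small} follows from the identity $Z\Psi=P(Z'-P')-P'(Z-P)$.

On the other hand, for each fixed closed disc $\mathcal D$ in the half-plane $x>1/2$,
\begin{equation}\label{Psi large}
\max_{\mathcal D}|\Psi|\gg_{\mathcal D}1.
\end{equation}
Indeed, the functions $f_1$ form a normal family in that half-plane. If~\eqref{Psi large} failed, some limit $f$ of them would equal $P_0'/P_0$ for a nonzero polynomial $P_0$. But the Dirichlet series shows that $|f(x)|\asymp2^{-x}$ as $x\to\infty$, so $f$ is not rational.

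Fix $w\in(1/2,1)$ and put
$$
\mathcal K(z)=\frac\pi{2w}\cot\frac{\pi z}{2w},\qquad\text{so that}\qquad
\Re\mathcal K(z)=\frac\pi{2w}\,\frac{\sin(\pi x/w)}{\cosh(\pi y/w)-\cos(\pi x/w)}.
$$
For $0<x<w$ we have $\mathcal K(x)=\frac\pi{2w}\tan\frac{\pi(w-x)}{2w}>\frac{\pi^2}{4w}(1-x/w)$. So we can fix $\eta>0$ and a small closed disc $\mathcal D$ in $1/2<x<w$ on which
\begin{equation}\label{disc}
\Re\mathcal K(z)-\eta\ge\frac{\pi^2}{4w}\Big(1-\frac xw\Big).
\end{equation}
Implied constants may now depend on $w$. The open set
$$\Omega=\{z:\ 0<x<w,\ |z|>h,\ \Re\mathcal K(z)>\eta\}$$
contains $\mathcal D$. On its closure $x\gg|z|^2$, so $\Omega$ is bounded independently of $T$. Its boundary lies on $\mathcal C$ and on the curve $\Re\mathcal K=\eta$. Consider
$$G(z)=z^{15k}\,\Psi(z)\,V^{z/w-1}e^{\lambda\mathcal K(z)}.$$
On $\mathcal C$ we have $\mathcal K(z)=1/z+O(h)$, so $G\ll1$ by~\eqref{Psi small} and $\lambda\ll\ell$. On the curve we have $x^{-3}\ll|z|^{-6}$, so $G\ll\ell e^{\lambda\eta}$ by Lemma~\ref{lem growth}. Hence $G\ll\ell e^{\lambda\eta}$ throughout $\Omega$. By~\eqref{Psi large} and~\eqref{disc}, at some point of $\mathcal D$,
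$$
\Big(1-\frac xw\Big)\Big(\frac{\pi^2\lambda}{4w}-\log V\Big)\le\log\ell+O(1).
$$
Thus $\mu\le(2w/\pi^2+o(1))\log V$. Since $w>1/2$ is arbitrary, \eqref{mu a} follows.
\end{proof}

\begin{proof}[Proof of~\eqref{mu b}]
Put $m=\sqrt{\mu\ell}$. We may assume that $m\ge1$, and $m\le\ell$ by~\eqref{mu a}. It suffices to prove that, for some $c=c(k)>0$,
\begin{equation}\label{goal}
1+|E_0(T)|\ll Ve^{-cm}.
\end{equation}
Let $R=m/(4\ell)$, so that $1/(4\ell)\le R\le1/4$ and $\lambda\ge\mu=4mR$. We estimate $\int_0^\infty|\Im f_1(u)|\,du$ in four ranges.

First, Lemma~\ref{lem growth} with $w=1$, together with $\log V\ge\ell/3$, gives
\begin{equation}\label{range1}
\int_{R/2}^\infty|f_1(u)|\,du\ll V^{1-R/2}\le Ve^{-m/24}.
\end{equation}

The same lemma gives $f_1\ll V\ell^{-2}x^{-3}$ for $0<x\le1$, $|y|\le2$. As in~\eqref{trivial}, it follows that $f_k\ll(VR^2x^{-3})^k$ in the disc $|z-R|<R$. On the boundary of this disc, $x=|z|^2/(2R)$. Therefore
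$$
(z/R)^{6k}f_k(z)\exp\Big(\frac\lambda z-\frac\lambda{2R}\Big)\ll(V/R)^k
$$
on that boundary, for $z\ne0$. By~\eqref{arc} this also holds on $\mathcal C$, and hence on the whole part of the disc where $|z|\ge h$. If $2h\le u\le R/2$ and $|z-u|\le u/2$, then $\Re(1/z)-1/(2R)\ge1/(4u)$. So Lemma~\ref{lem normal} yields
$$
f_1(u)\ll\frac1u+\frac VR\Big(\frac Ru\Big)^6e^{-mR/(ku)},
$$
and consequently
\begin{equation}\label{range2}
\int_{2h}^{R/2}|f_1(u)|\,du\ll\ell+V\int_2^\infty v^4e^{-mv/k}\,dv\ll\ell+Ve^{-m/k}.
\end{equation}

If $X\le u\le2h$ and $|z-u|\le u/2$, then $U(z)\gg L^{1/10}/\ell$ by~\eqref{Umu}, so $|f_k(z)|\le1$. Lemma~\ref{lem normal} gives $f_1(u)\ll1/u$, and this range contributes $O(\ell)$.

For $0<u<X$ we follow Selberg~\cite{Sel}. The partial fraction expansion of $\zeta'/\zeta$ gives
$$
|\Im(f_1(u)-f_1(X))|\le\sum_\gamma\frac{|\gamma-T|}{u^2+(\gamma-T)^2}\cdot\frac{X^2}{X^2+(\gamma-T)^2}+O(1).
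$$
By Lemma~\ref{lem had} and $f_1(X)\ll1/X$,
$$
\sum_\gamma\frac{X^2}{X^2+(\gamma-T)^2}=X\big(\Re f_1(X)+L/2+O(1)\big)\ll L^{1/5}.
$$
So the last range contributes $O(L^{1/5})$, and a zero of $\zeta$ at $1/2+iT$ has multiplicity $O(L^{1/5})$.

Up to half this multiplicity and a bounded term, $E_0(T)$ equals $-\frac1\pi\int_0^\infty\Im f_1(u)\,du$. Since $L^{1/5}\le Ve^{-2\ell/15}\le Ve^{-2m/15}$, the bound~\eqref{goal} follows from~\eqref{range1} and~\eqref{range2}.
\end{proof}

\section{Proofs of Theorems~\ref{thm main} and~\ref{thm transfer}}

Theorem~\ref{thm main} is~\eqref{gen a} with $V=L$, which is admissible by~\eqref{ccm}. We prove Theorem~\ref{thm transfer} for the plus sign; the other case is the same.

For (i), let $V=\max\{\Phi(2T),\sqrt{L\ell}/(4\pi)\}$, so that $E_0\le V$ on $[T/2,2T]$. If $V\ge\ell\sqrt L$, then $D(T)=o(V)$ by Theorem~\ref{thm main}. Otherwise $\log V\sim\ell/2$, and~\eqref{gen a} gives
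$$|D(T)|\le(1+o(1))\sqrt{L\ell}/(4\pi)\le(1+o(1))V.$$
This suffices when $|E_0(T)|\le V/\ell$. When $|E_0(T)|>V/\ell$, \eqref{gen b} gives $D(T)\ll\sqrt{L/\ell}\,\log\ell=o(V)$. In every case $E_k(T)\le(1+o(1))V$.

For (ii), choose $C\ge2$ with $\Phi(2T)\le C\Phi(T)$ for all $T\geq2$, and suppose that the conclusion fails. Then for some $\epsilon>0$ there are points $T$ with
\begin{equation}\label{bad}
E_0(T)\ge(1+\epsilon)\Phi(T)
\end{equation}
and $E_0(T)$ arbitrarily large. (If $\Phi$ is bounded, use~\eqref{cm}.) If some $T'\in[2,2T]$ has $E_0(T')>CE_0(T)$, replace $T$ by $T'$. This preserves~\eqref{bad}, and it can be repeated only finitely often because $E_0(t)\ll\log t$. So there are arbitrarily large $T$ satisfying~\eqref{bad} for which $E_0\le V:=CE_0(T)$ on $[2,2T]$. By~\eqref{ccm} and~\eqref{cm}, this $V$ is admissible in Theorem~\ref{thm general}, and $\sqrt{L/\ell}=o(V)$. Now~\eqref{gen b} gives $E_k(T)\sim E_0(T)$, contradicting $E_k(T)\le\Phi(T)$. \qed

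\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion follows from~\eqref{cm} and Theorem~\ref{thm transfer}(ii). For the second, put $c_j=\limsup E_j(T)/\sqrt{L\ell}$. Theorem~\ref{thm transfer} gives $c_k\le\max\{c_0,1/(4\pi)\}$ and $c_0\le\max\{c_k,0\}$. Hence $c_0=c_k$ as soon as either exceeds $1/(4\pi)$, and $1/(\pi\sqrt2)>1/(4\pi)$.
\end{proof}

\section{Other zeta functions}\label{sec other}

Let $Z(s)$ be the Selberg zeta function of a compact hyperbolic surface of genus $g\ge2$, whose shortest closed geodesic has length $l_0$. Let $\mathcal N(T)$ and $\mathcal N_1(T)$ count the zeros of $Z$ and $Z'$ with $\sigma>0$ and $0<t\le T$. Sharpening a theorem of W.~Luo~\cite{Luo}, Ge and Suriajaya~\cite{GS} gave a formula for $\mathcal N_1(T)$ with error $O(T/\log T)$, the error in Weyl's law for $\mathcal N(T)$. Here too the two errors agree up to a much smaller quantity.

\begin{thm}
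With an implied constant depending on the surface,
$$\mathcal N_1(T)=\mathcal N(T)-\frac{l_0T}{2\pi}+O\big(\sqrt{T\log T}\big).$$
\end{thm}

\begin{proof}
Put $f=Z'/Z$. We use the following facts from~\cite[Chapter 2]{Hej}. The non-real zeros of $Z$ lie on $\sigma=1/2$ and have bounded gaps. For $\sigma\ge1/2$ and large $t$, we have $f(s)=\sum_{|\gamma-t|\le1}(s-\rho)^{-1}+O(t)$, where $\rho=1/2+i\gamma$ now runs over these zeros. There are $c>0$ and $A\ge2$ with $|ce^{l_0s}f(s)-1|\le1/2$ for $\sigma\ge A$. Finally,
$$
f(s)+f(1-s)=-2b(s),\qquad b(s)=-2\pi(g-1)(s-\tfrac12)\tan\pi(s-\tfrac12).
$$
Note that $b(s)=2\pi(g-1)t+O(1)$ for bounded $\sigma$ and $t\ge1$.

In a half-strip $1/2<\sigma<9A$, $t>t_0$, the harmonic function $\Re(f+b)$ is at least $-O(t)$. It vanishes on the left edge, except at poles of $f$, which have positive residues. It is bounded below on the other edges. By the Phragm\'en--Lindel\"of principle it is bounded below throughout. Hence $\Re f(1-s)\le-t$ there for large $t$, which is the analogue of~\eqref{left}.

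With $s=1/2+iT+z$, the function
$$B(z)=f(s)/f(1-s)=-1-2b(s)/f(1-s)$$
is therefore holomorphic and $O(1)$ on the half-disc $x\ge0$, $|z|\le8A$. It has modulus $1$ on $x=0$, and $|B(2A)|\gg1/T$. Let $z_n=x_n+iy_n$ be its zeros there with $|z_n|\le4A$. The Green function of the half-disc with pole $2A$ is $\gg x_n$ at $z_n$, so the Poisson--Jensen formula gives $\sum x_n\ll\log T$.

Put $B_1=B\prod(z+\bar z_n)/(z-z_n)$. The maximum principle gives $\log|B_1|\le O(\log T)$ in the half-disc. Also $\log|B_1|$ is harmonic for $|z|<4A$, vanishes on $x=0$, and is at least $-O(\log T)$ at $2A$. Poisson's formula for the half-disc of radius $7A/2$ then gives $\log|B_1|\ll\log T$ for $|z|\le3A$. By reflection, $B_1'/B_1\ll\log T$ on $[0,2A]$. The argument principle, applied as in Lemma~\ref{lem angle}, now yields
$$
\mathcal E(T):=\mathcal N_1(T)-\mathcal N(T)+\frac{l_0T}{2\pi}\ll\sum\frac{x_n}{|z_n|}+\log T.
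$$
If $Z$ has a zero of multiplicity $m\ge1$ at $1/2+iT$, then $B'(0)=2b(1/2+iT)/m\ll T$. Since $(B'/B)(0)=-2\sum x_n/|z_n|^2+O(\log T)$, Cauchy's inequality gives $\mathcal E(T)\ll\sqrt{T\log T}$ at such heights. Between these heights $\mathcal E$ increases, and at each of them it drops by at most $1$. So the bound holds for all large $T$.
\end{proof}

\end{document}
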